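\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Rips}{\mathcal R}
\newcommand{\Conf}{\mathcal C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Spectral gap and embedded gear trains for the Laplacian\\ of the Vietoris--Rips complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Vietoris--Rips complex of $n$ uniform random points in dimension $D\ge3$, with mean degree between $1/\log n$ and $(2^D-\epsilon)\log n$. For every large fixed $k$, the spectral gap of the Laplacian on $k$-simplices is with high probability smaller than any power of $1/n$. At constant mean degree, its minimum over large $k$ is $\exp(-n^{\Theta(1/\log\log n)})$. These eigenvalues come from small clusters that simulate a train of gears. The same clusters give sets of $m$ points in $\R^3$ with gap $2^{-2^{\Theta(m)}}$, which is the smallest possible order.
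\end{abstract}

\section{Introduction}

\subsection{Introduction}

The Vietoris--Rips complex is the standard way to give a topology to a cloud of points: a subset is a simplex when its diameter is at most $r$. It is the basic object of topological data analysis. For random points it is the clique complex of the random geometric graph \cite{Pen}, and its homology has been studied in many regimes of $r$, see \cite{Kah}.

The $k$-th Betti number of a complex is the dimension of the kernel of its combinatorial Laplacian $\Delta_k$. This is the starting point of the algorithm of Friedman \cite{Fri}, of the quantum algorithm of Lloyd, Garnerone and Zanardi \cite{LGZ}, and of their successors \cite{MGB,Ber}. Their running time depends on the inverse of the smallest non-zero eigenvalue of $\Delta_k$, the spectral gap, and an inverse polynomial gap is a standing assumption of the subject \cite{SSW}. Large gaps are known for Linial--Meshulam random complexes in the regime where homology vanishes \cite{GW,HKP}. In the other direction, Black, Maxwell and Nayyeri \cite{BMN} constructed abstract complexes whose gap is exponentially small in the number of simplices. They left open what the expected gap is, and whether families of interest such as Vietoris--Rips complexes obey better lower bounds. Hard instances are also known among abstract clique complexes \cite{CK,KK,Rud,Hay}, but these results do not place the instances in a Euclidean space of fixed dimension.

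We answer both questions for Vietoris--Rips complexes, in every ambient dimension $D\ge3$ and every sufficiently large degree $k$. In degree zero the gap of any graph on $n$ vertices is at least of order $n^{-2}$, and one could hope that low-dimensional geometry, or else randomness, preserves a polynomial bound. Neither does. We construct a cluster of $m$ points in $\R^3$ in which a short cycle is a boundary, but only of chains with coefficients as large as $\exp((m/k)^{ck})$. The cluster is stable under perturbations of polynomial size, so a random cloud contains many copies of it, with $m$ of order $\log n/\log\log n$. We also prove lower bounds on the gap of the same form.

Several ingredients have earlier sources. Rare local configurations are a classical cause of small eigenvalues; for the Laplacian of the Erd\H{o}s--R\'enyi graph they are paths \cite{KKM,DR}. Amplifying a cycle along a telescope of circle maps is the mechanism of \cite{New,BMN}, and clocks appear in the hardness results quoted above. Goff \cite{Gof} used clusters at distance almost exactly $r$ to produce large Betti numbers. Our networks resemble the constraint logic of \cite{HD}, and their configuration complexes are built like the Hom complexes of \cite{BK}. The new steps are the realization of an arbitrary lattice network in $\R^3$, and a network of linear size that runs a telescope of exponential length.

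\subsection{Model}

For a finite simplicial complex $K$, let $C_k(K)$ be the space of real $k$-chains, with the simplices as an orthonormal basis. We identify chains and cochains, and write $\partial$ for the boundary and $\delta=\partial^*$ for the coboundary. The Laplacian and its gap are
\[
\Delta_k=\partial_k^*\partial_k+\partial_{k+1}\partial_{k+1}^*,\qquad
\lambda_k(K)=\min\bigl(\operatorname{Spec}(\Delta_k)\setminus\{0\}\bigr),
\]
with $\min\emptyset=\infty$. For a finite set $P\subset\R^D$, the complex $\Rips(P,r)$ consists of the subsets of $P$ of diameter at most $r$. We put $\Rips(P)=\Rips(P,1)$.

Let $X_n$ be a set of $n$ independent uniform points in $[0,1]^D$. Everything below also holds on the flat torus, with the same proofs. With $\omega_D$ the volume of the unit ball, we set
\[
d=\omega_Dnr^D,\qquad \ell=\frac{\log n}{\log\log n},
\]
and call $d$ the mean degree. An event holds with high probability if its probability tends to $1$ as $n\to\infty$.

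\subsection{Main results}

\begin{thm}\label{thm:random}
Let $D\ge3$.
\begin{enumerate}
\item For $\epsilon\in(0,1)$ there are $k_0,c>0$ such that, for $n$ large, the following holds with probability at least $1-\exp(-n^c)$. For every radius $r$ with
\begin{equation}\label{eq:range}
\frac1{\log n}\le d\le(2^D-\epsilon)\log n
\end{equation}
and every $k_0\le k\le c\ell$, the Laplacian $\Delta_k$ of $\Rips(X_n,r)$ has at least $n^c$ eigenvalues in
\[
\bigl(0,\ \exp(-(\ell/k)^{ck})\bigr].
\]
\item If $d>0$ is fixed, there is $k_0$ such that with high probability $\lambda_k=\lambda_k(\Rips(X_n,r))$ satisfies
\[
\lambda_k\ge\exp\bigl(-(\ell/k)^{9k}\bigr)\ \text{ for }k_0\le k\le\ell/3,
\qquad
\lambda_k\ge\exp\bigl(-2^{4\ell}\bigr)\ \text{ for all }k\ge k_0 .
\]
\end{enumerate}
\end{thm}

In particular $\lambda_k=n^{-\omega(1)}$ for every large fixed $k$. For fixed $d$ and $k_0$ large, the two items give
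\[
\log\log\frac1{\lambda_k}\asymp k\log\frac{\ell}{k}\quad(k_0\le k\le c\ell),
\qquad
\min_{k\ge k_0}\lambda_k=\exp\bigl(-n^{\Theta(1/\log\log n)}\bigr).
\]
The failure probability in item 1 is so small that the expectation of $\min(\lambda_k,n)$ is also at most $2\exp(-(\ell/k)^{ck})$. The range \eqref{eq:range} extends beyond the connectivity threshold, which on the torus is $d\sim\log n$ \cite{Pen}. So these eigenvalues cannot be avoided by discarding small connected components.

The second result describes the worst case.

\begin{thm}\label{thm:worst}
There are absolute constants $k_0,c>0$ such that for all $D\ge3$ and $k_0\le k\le cm$,
\[
\exp\bigl(-(m/k)^{6k}\bigr)\le\min_{P\subset\R^D,\ |P|=m}\lambda_k(\Rips(P))\le\exp\bigl(-(m/k)^{ck}\bigr).
\]
\end{thm}

The lower bound holds for every simplicial complex on $m$ vertices. Up to the constant in the exponent, point sets in $\R^3$ are therefore as badly conditioned as arbitrary complexes. For $k=\lfloor cm\rfloor$ the minimum is doubly exponentially small in the number of points.

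\section{Proof of Theorems \ref{thm:random} and \ref{thm:worst}}

\subsection{Notations}

The letters $c,C$ denote positive constants that may change from line to line. They are absolute, except in statements about $X_n$, where they may depend on $D$, $\epsilon$ and, when it is fixed, $d$. We write $\|\cdot\|$ for the Euclidean norm of a chain, and call $\pm e_3/2$ the \emph{poles}, where $e_3$ is the third coordinate vector.

\begin{defn}
A \emph{witness} of degree $k$ in a simplicial or cell complex is a pair of $k$-chains $(z,\varphi)$ such that $z$ is a boundary and $\langle\varphi,z\rangle=1$. Its \emph{size} is $\|z\|\,\|\delta\varphi\|$.
\end{defn}

By Lemma \ref{lem:witness}, a witness of degree $k$ and size $\eta$ implies $\lambda_k\le\eta^2$.

\begin{defn}
A finite set of points is \emph{$\rho$-stable} if every distance between two distinct points is at least $4\rho$ and differs from $1$ by at least $4\rho$.
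\end{defn}

\begin{defn}
A \emph{network} of mesh $\mu\in(0,1]$ consists of a finite set of \emph{sites} $V\subset\Z^2$ and, for each $v\in V$, a non-empty set of \emph{states} $A_v\subset\mu\Z^3\cap[-20,20]^3$. We write a state as $x=(p,s)\in\R^2\times\R$. Its \emph{port} in the direction of a unit vector $e\in\Z^2$ is
\[
x(e)=s+\langle e,p\rangle .
\]
States $x\in A_v$ and $x'\in A_{v+e}$ at neighbouring sites are \emph{compatible} if $x(e)+x'(-e)\le8\mu$.

Let $S_v$ be the full simplex on the vertex set $A_v$. The \emph{configuration complex} $\Conf\subset\prod_vS_v$ is the union of the cells $\prod_v\sigma_v$, with $\emptyset\ne\sigma_v\subset A_v$, such that every state in $\sigma_v$ is compatible with every state in $\sigma_{v'}$ whenever $v,v'$ are neighbours.
\end{defn}

A vertex of $\Conf$ is a compatible choice of one state at each site. The $2$-cells of $\Conf$ are triangles and squares.

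\subsection{Proof of the theorems}

\begin{prop}\label{prop:proba}\leavevmode
\begin{enumerate}
\item Let $\epsilon\in(0,1)$ and let $W\subset\R^D$ be compact with $\vol W\le\omega_D/(2^D-\epsilon/2)$. There is $c_*>0$ such that the following holds for $n$ large. Let $r$ satisfy \eqref{eq:range}, let $\rho<1$, and let $P$ be a $\rho$-stable set whose $\rho$-neighbourhood lies in $W$, with
\begin{equation}\label{eq:budget}
|P|\log(\rho^{-1}\log n)\le c_*\log n .
\end{equation}
Then with probability at least $1-\exp(-n^{c_*})$ there are at least $n^{c_*}$ disjoint translates $y+rW$ in the cube, each containing exactly $|P|$ points of $X_n$, one in each ball $B(y+rp,r\rho)$, $p\in P$.
\item If $d$ is fixed, there is $k_2$ such that with high probability every vertex of $\Rips(X_n,r)$ has at most $3\ell$ neighbours, and the graph induced on the vertices of the $k_2$-simplices has no connected component with more than $(\log n)^2$ vertices.
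\end{enumerate}
\end{prop}

\begin{prop}\label{prop:real}
Consider a network of mesh $\mu$ with $k$ sites, all in $[-U,U]^2$, where $U\ge1$. There is a $c(\mu/U)^4$-stable set $P\subset\R^3$ of $k+\sum_v|A_v|$ points, each within distance $\mu$ of a pole, with the following property. If $\Conf$ has a witness of degree $1$ and size $\eta$, then $\Rips(P)$ has a witness of degree $k$ and size at most $\eta\prod_v(1+|A_v|)^{1/2}$.
\end{prop}

\begin{prop}\label{prop:gear}
There is an absolute constant $k_1$ such that the following holds. Let $k\ge k_1$, $h=\lfloor k/k_1\rfloor$, and let $q\ge9$ with $q\equiv1\pmod4$. There is a network with $k$ sites, all in $[-Ck,Ck]^2$, and mesh $\mu\in[cq^{-2},q^{-2}]$, whose configuration complex has a witness of degree $1$ and size at most $q^{Ck}\,5^{-q^h/4}$.
\end{prop}

These three propositions are proved in Sections \ref{sec:proba}, \ref{sec:real} and \ref{sec:gear} respectively. The last two combine into the cluster used in both theorems.

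\begin{cor}\label{cor:cluster}
Let $k\ge k_1$ and let $q\equiv1\pmod 4$ be larger than an absolute constant. There is a $(kq)^{-C}$-stable set $P\subset\R^3$ of at most $Ckq^6$ points, each within $1/q$ of a pole, such that $\Rips(P)$ has a witness of degree $k$ and size at most $\exp(-q^{\lfloor k/k_1\rfloor}/4)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:real} to the network of Proposition \ref{prop:gear}. Since $|A_v|\le C\mu^{-3}\le Cq^6$, we get a witness of size at most $q^{Ck}5^{-q^h/4}$. As $k\le2k_1h$ and $q^h\ge hq$, we have $Ck\log q\le\frac14(\log5-1)q^h$ for $q$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:worst}]
For $c$ small the ratio $m/k$ is large. We can then choose $q\equiv1\pmod4$ between $(m/k)^{1/8}$ and $(m/k)^{1/7}$, and the set of Corollary \ref{cor:cluster} has at most $m$ points. We complete it with isolated points. Lemma \ref{lem:witness} and $\lfloor k/k_1\rfloor\ge k/(2k_1)$ give
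\[
\lambda_k\le\exp\bigl(-\tfrac12(m/k)^{k/(16k_1)}\bigr)\le\exp\bigl(-(m/k)^{ck}\bigr).
\]
Conversely, for $m/k\ge3$ a complex on $m$ vertices has at most $(em/k)^{k+1}\le(m/k)^{4k}$ simplices of dimension $k$, and $2\log m\le m\le(m/k)^{2k}$. Lemma \ref{lem:integer} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
For item 1, we first surround the cluster with a few guard points, so that only a small region has to be free of other sample points.

The intersection of the closed balls $B(\mathbf u/2,1)$ over all unit vectors $\mathbf u\in\R^D$ is $B(0,1/2)$, which has volume $2^{-D}\omega_D$. Take a long enough initial segment of a dense sequence of unit vectors, none equal or opposite to another or to $e_3$, and then take $\gamma>0$ small. We obtain $\mathbf u_1,\dots,\mathbf u_J$ and $\gamma$, depending only on $D$ and $\epsilon$, such that
\[
W=\bigcap_{j\le J}B(\mathbf u_j/2,\,1+4\gamma)\quad\text{satisfies}\quad\vol W\le\frac{\omega_D}{2^D-\epsilon/2},
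\]
and any two non-antipodal points among the $\pm\mathbf u_j/2$ and the poles are at a distance in $[8\gamma,1-8\gamma]$. The guards are $\mathbf a_j^\pm=\pm(\frac12+\gamma)\mathbf u_j$.

Let $k_0=2(J+k_1)$ and $k_0\le k\le c\ell$. Choose $q\equiv1\pmod4$ between $(\ell/k)^{1/8}$ and $(\ell/k)^{1/7}$. For $c$ small this is possible, and $q$ is as large as we wish; in particular $1/q\le\gamma$. Let $P$ be the set of Corollary \ref{cor:cluster} for the degree $k-J$, and let $P^+=P\cup\{\mathbf a_j^\pm:j\le J\}$. Since $kq\le\ell$, the set $P^+$ is $\rho$-stable for some $\rho=\ell^{-C}\le\gamma/2$. Its $\rho$-neighbourhood lies in $B(0,\frac12+2\gamma)\subset W$. Moreover $|P^+|\le Ckq^6\le C(k/\ell)^{1/7}\ell$, so \eqref{eq:budget} holds for $c$ small.

Each guard is adjacent to every point of $P^+$ except its antipode, so $\Rips(P^+)$ is the $J$-fold suspension of $\Rips(P)$. In one suspension, a witness $(z,\varphi)$ gives the witness
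\[
\bigl((\mathbf a^+-\mathbf a^-)*z,\ \mathbf a^+*\varphi\bigr),
\]
where $*$ is the join. The degree increases by one, and the size is multiplied by $\sqrt2$ because $\delta(\mathbf a^+*\varphi)=\pm\mathbf a^+*\delta\varphi$. Thus $\Rips(P^+)$ has a witness $(z,\varphi)$ of degree $k$ in which every simplex in the support of $\varphi$ contains all the $\mathbf a_j^+$. As $\lfloor(k-J)/k_1\rfloor\ge k/(4k_1)$, its size $\eta$ satisfies, for $c$ small,
\[
\eta^2\le2^J\exp\bigl(-\tfrac12(\ell/k)^{k/(32k_1)}\bigr)\le\exp\bigl(-(\ell/k)^{ck}\bigr).
\]

Cover the range \eqref{eq:range} by $(\log n)^{O(1)}$ intervals $[r_0,(1+\rho)r_0]$, with each $r_0$ in the range. By a union bound, item 1 of Proposition \ref{prop:proba} holds for $P^+$ and $r_0$, simultaneously for all $k$ and all these $r_0$, with probability at least $1-\exp(-n^c)$.

Let $r\in[r_0,(1+\rho)r_0]$, and let $y+r_0W$ be one of the translates. By stability, the sample points inside it induce a copy of $\Rips(P^+)$ in $\Rips(X_n,r)$. The copy of $z$ is still a boundary. A sample point adjacent to the copies of all the $\mathbf a_j^+$ is within distance $(1+2\rho+\gamma)r_0$ of every $y+r_0\mathbf u_j/2$. Such a point lies in $y+r_0W$, hence in the copy. So $\delta\varphi$ is the same in the whole complex as in the copy. We have found $n^{c_*}$ witnesses of size $\eta$ on disjoint vertex sets, and Lemma \ref{lem:witness} gives item 1.

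For item 2, work on the event of Proposition \ref{prop:proba}, item 2, and let $k\ge k_2$. The matrix $\Delta_k$ only involves the simplices of dimension $k$ and $k+1$ and their faces. It is therefore the direct sum of the Laplacians of the subcomplexes induced on the components described there. Each has at most $(\log n)^2$ vertices and at most $(\log n)^2\binom{\lfloor3\ell\rfloor}k$ simplices of dimension $k$. By Lemma \ref{lem:integer},
\[
\lambda_k\ge\exp\Bigl(-(\log n)^3\tbinom{\lfloor3\ell\rfloor}{k}\Bigr)\ge\exp\bigl(-2^{4\ell}\bigr).
\]
If $k\le\ell/3$, the binomial coefficient is at most $(3e\ell/k)^k\le(\ell/k)^{3k}$. Also $(\ell/k)^k\ge\ell\ge(\log n)^{1/2}$, so $(\log n)^3\le(\ell/k)^{6k}$. This proves the remaining bound.
\end{proof}

\section{Probability estimates on the point cloud, proof of Proposition \ref{prop:proba}}\label{sec:proba}

We replace $X_n$ by a Poisson process of intensity $n$. Conditioning on the total number of points being $n$ multiplies the probability of any failure by at most $O(\sqrt n)$.

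\begin{proof}[Proof of item 1]
Define $c_*$ by $(2^D-\epsilon)/(2^D-\epsilon/2)=1-(D+3)c_*$. The balls $B(y+rp,r\rho)$ are disjoint and contained in $y+rW$, and each receives on average $d\rho^D$ points. By \eqref{eq:range} and \eqref{eq:budget}, a given translate has the required content with probability
\[
(d\rho^D)^{|P|}\,e^{-d\vol W/\omega_D}
\ge\Bigl(\frac{\rho^D}{\log n}\Bigr)^{|P|}n^{-1+(D+3)c_*}\ge n^{-1+3c_*}.
\]
The cube contains $cr^{-D}\ge cn/\log n$ disjoint translates, and their contents are independent. The number of successes is binomial with mean at least $n^{2c_*}$. By the Chernoff bound it is less than $n^{2c_*}/2$ with probability at most $\exp(-n^{2c_*}/8)$.
\end{proof}

\begin{proof}[Proof of item 2]
Divide the cube into $O(n)$ boxes of side $1/\lfloor1/r\rfloor\in[r,2r]$. The \emph{block} of a box is its union with the boxes that touch it. It contains all the neighbours of the points in the box, and its number of points is Poisson with bounded mean. So a given block has more than $3\ell$ points with probability at most $(C/\ell)^{3\ell}=n^{-3+o(1)}$. A union bound shows that no block does, which gives the bound on degrees.

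Call a box \emph{heavy} if its block has more than $k_2$ points. Every vertex of a $k_2$-simplex lies in a heavy box. The probability that a given box is heavy is at most some $\pi_0$, which tends to $0$ as $k_2\to\infty$. Let $L=\lceil\log n\rceil$. There are at most $O(n)C^L$ sets of $L$ boxes that are connected through touching, and each contains $5^{-D}L$ boxes with disjoint blocks. The probability that one of these sets consists of heavy boxes is at most $O(n)\bigl(C\pi_0^{5^{-D}}\bigr)^L$, which is $o(1/n)$ for $k_2$ large. Outside these events every component meets fewer than $L$ boxes, so it has at most $3\ell L\le(\log n)^2$ vertices.
\end{proof}

\section{Networks as point sets in $\R^3$, proof of Proposition \ref{prop:real}}\label{sec:real}

We introduce one vertex for each state of each site, and one extra vertex $\bar v$ for each site $v$.

\begin{lem}\label{lem:points}
These vertices can be placed in $\R^3$, within $\mu$ of the poles, so that they form a $c(\mu/U)^4$-stable set $P$ and the pairs at distance more than $1$ are exactly
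\begin{enumerate}
\item the pairs $\{\bar v,x\}$ with $x\in A_v$;
\item the pairs of incompatible states at neighbouring sites.
\end{enumerate}
\end{lem}

\begin{proof}
We first give each vertex a colour $\chi=\pm1$, a position $u\in\R^2$ and a weight $w\in\R$. Let $\kappa=10^{-4}\mu$. A state $(p,s)$ of the site $v=(v_1,v_2)$ gets
\[
\chi=(-1)^{v_1+v_2},\qquad u=v+\kappa p,\qquad w=\tfrac12+\kappa\bigl(2s-\tfrac{17}2\mu\bigr).
\]
The vertex $\bar v$ gets the opposite colour, the position $v$ and the weight $0$. For two vertices of opposite colours, put
\[
G=w+w'-|u-u'|^2 .
\]
We claim that $|G|\ge\kappa\mu/2$, and that $G>0$ exactly for the pairs listed in the lemma.

For states $x\in A_v$ and $x'\in A_{v+e}$, expanding the square gives
\[
G=2\kappa\bigl(x(e)+x'(-e)-\tfrac{17}2\mu\bigr)-\kappa^2|p-p'|^2 .
\]
Ports are multiples of $\mu$. So the first term is at most $-\kappa\mu$ for compatible states and at least $\kappa\mu$ for incompatible ones. The second term has absolute value at most $3200\kappa^2<\kappa\mu/2$.

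For the other pairs we use that every state has $|u-v|\le0.003$ and $|w-\frac12|\le0.005$. Two states of opposite colours at non-neighbouring sites have $|v-v'|^2\ge5$, so $G\le-1$. The vertex $\bar v$ and a state of $v$ have $G\ge\frac14$. If a state of $v'\ne v$ has the colour opposite to $\bar v$, then $|v-v'|^2\ge2$, and this pair has $G\le-1$. Finally, $\bar v$ and $\bar v'$ have $G=-|v-v'|^2\le-1$. This proves the claim.

Now let $\beta=c\mu/U^2$ and send the vertex $(\chi,u,w)$ to
\[
\chi\cdot\Bigl(\beta u,\ \tfrac12-\beta^2\bigl(|u|^2-\tfrac w2\bigr)\Bigr)\in\R^2\times\R .
\]
For $c$ small, this point is within $\mu/4$ of the pole $\chi e_3/2$. Two points of the same colour are thus at distance at most $\frac12$. They are at distance at least $\beta^2\kappa\mu$, because either their positions differ by at least $\kappa\mu$, or their positions agree and their weights differ by at least $2\kappa\mu$. For opposite colours, the parallelogram identity shows that the squared distance is
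\[
\beta^2|u+u'|^2+\Bigl(1-\beta^2\bigl(|u|^2+|u'|^2-\tfrac{w+w'}2\bigr)\Bigr)^2=1+\beta^2G+O(\beta^4U^4).
\]
For $c$ small the error is at most $\beta^2\kappa\mu/4$. So the distance exceeds $1$ exactly when $G>0$, and it differs from $1$ by at least $c\beta^2\kappa\mu\ge c(\mu/U)^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Let $P$ be given by Lemma \ref{lem:points}. We show that the chain complex of $\Conf$ is a retract of that of $\Rips(P)$, up to a shift of degree.

Let $\Lambda_v$ be the augmented chain complex of the disjoint union of the simplex $S_v$ and the point $\bar v$. Define
\[
\iota_v:C_\bullet(S_v)\to\Lambda_v,\qquad\pi_v:\Lambda_v\to C_\bullet(S_v)
\]
as follows. The map $\iota_v$ sends a vertex $x$ to $x-\bar v$ and fixes the simplices of positive dimension. The map $\pi_v$ sends $\bar v$ and the empty simplex to $0$ and fixes the other simplices. Both maps commute with $\partial$. Moreover $\pi_v\iota_v$ is the identity and $\|\iota_v\|\le(1+|A_v|)^{1/2}$.

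The tensor product of the $C_\bullet(S_v)$ is the cellular chain complex of $\prod_vS_v$. The tensor product of the $\Lambda_v$ is the augmented chain complex of the join of the $S_v\sqcup\{\bar v\}$, and this join contains $\Rips(P)$. Put $\iota=\bigotimes_v\iota_v$ and $\pi=\bigotimes_v\pi_v$. These maps exchange degree $i$ in the product with degree $i+k-1$ in the join. They commute with $\partial$ once we number the sites $v_1,\dots,v_k$ and multiply the orientation of the cell $\prod_j\sigma_{v_j}$ by $(-1)^{\sum_j(j-1)\dim\sigma_{v_j}}$.

Since $\bar v$ is adjacent to every vertex outside $A_v$, the map $\iota$ sends chains of $\Conf$ to chains of $\Rips(P)$. A simplex of $\Rips(P)$ that is not killed by $\pi$ consists of pairwise compatible states and meets every $A_v$, so $\pi$ sends chains of $\Rips(P)$ to chains of $\Conf$. Its adjoint $\pi^*$ is an isometry.

If $(z,\varphi)$ is a witness of degree $1$ in $\Conf$, then $\iota z$ is a $k$-dimensional boundary and
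\[
\langle\pi^*\varphi,\iota z\rangle=\langle\varphi,z\rangle=1,\qquad
\|\delta\pi^*\varphi\|=\|\delta\varphi\|,\qquad
\|\iota z\|\le\|z\|\prod_v(1+|A_v|)^{1/2}.
\]
So $(\iota z,\pi^*\varphi)$ is the required witness.
\end{proof}

\section{The gear train, proof of Proposition \ref{prop:gear}}\label{sec:gear}

We first write a system of $O(h)$ inequalities and then encode it in a network. The system describes $h+1$ gears, each turning $q$ times faster than the next. While the slowest makes half a turn, the fastest makes $Q=q^h$ half turns. At each of these half turns, an angle is handed from one of two registers to the other and multiplied by $5$. Near the end the registers are released. A loop that winds once at the start is therefore contractible, but it is multiplied by an exponential of $Q$ on the way.

\subsection{The system}

Let $\T=\R/\Z$. We write $[\theta]\in(-\frac12,\frac12]$ for the representative of $\theta\in\T$, and $|\theta|_\T=|[\theta]|$. With $I=[0,\frac12]$ and $p\in I^2$, define
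\[
E(\theta)=\bigl(|\theta|_\T,\ |\theta-\tfrac14|_\T\bigr),\qquad
\nu(p)=|p_1-\tfrac14|+|p_2-\tfrac14|-\tfrac14,\qquad
F_j(p)=\bigl(|jp_1|_\T,\ |jp_2|_\T\bigr).
\]
The map $E$ is a bi-Lipschitz bijection from $\T$ onto the square $\{\nu=0\}$, and
\[
F_j(E(\theta))=E(j\theta)\qquad\text{when }j\equiv1\pmod4 .
\]
If $|\nu(p)|\le\frac18$, let $\Theta(p)\in\T$ be such that $E(\Theta(p))$ is the radial projection of $p$ from $(\frac14,\frac14)$ onto this square. The map $\Theta$ is Lipschitz with an absolute constant, and $|p-E(\Theta(p))|_\infty\le|\nu(p)|$.

The unknowns are the gears $g_0,\dots,g_h\in I^2$ and the registers $y_0,y_1\in I^2$. Indices of registers are read modulo $2$. We write $g_0=(a,b)$, $g_h=(a_*,b_*)$ and $R=8(a_*-\frac14)_+$. The system is
\begin{gather}
\nu(g_i)=0\ \ (0\le i\le h),\qquad g_{i-1}=F_q(g_i)\ \ (1\le i\le h),\qquad b_*\le\tfrac14,\label{eq:gears}\\
|\nu(y_0)|\le8(a-\tfrac38)_++R,\qquad|\nu(y_1)|\le8(\tfrac18-a)_++R,\label{eq:circle}\\
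|y_1-F_5(y_0)|_\infty\le8(b-\tfrac18)_++R,\qquad|y_0-F_5(y_1)|_\infty\le8(\tfrac38-b)_++R.\label{eq:hand}
\end{gather}
Let $\xi\in I^{2h+6}$ be the vector of scalar unknowns. Separating signs and coordinates, and padding with zero terms, we write the system as a list of inequalities
\begin{equation}\label{eq:sep}
f_1(\xi_{j_1})+f_2(\xi_{j_2})+f_3(\xi_{j_3})+f_4(\xi_{j_4})\le0,
\end{equation}
where each $f_i$ is $q$-Lipschitz and bounded by $3$ in absolute value. Every scalar unknown occurs in at least two and at most $C$ terms.

\begin{lem}\label{lem:loop}
The loop $\Gamma(\alpha)$, $\alpha\in\T$, given by
\[
g_i=E\bigl(1/(8q^i)\bigr),\qquad y_0=E(\alpha),\qquad y_1=E(5\alpha)
\]
consists of solutions and is contractible in the set of solutions.
\end{lem}

\begin{proof}
For $t\in[\frac14,Q-\frac12]$ set $g_i=E(t/(2q^i))$, which solves \eqref{eq:gears}. For integers $j$, define the registers by
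\[
(y_j,y_{j+1})=\bigl(E(5^j\alpha),E(5^{j+1}\alpha)\bigr)\qquad\text{for }t\in[j+\tfrac18,j+\tfrac78].
\]
For $t\in[j-\frac18,j+\frac18]$, keep $y_j=E(5^j\alpha)$ and move the other register linearly from $E(5^{j-1}\alpha)$ to $E(5^{j+1}\alpha)$. This is continuous in $(\alpha,t)$ and equals $\Gamma$ at $t=\frac14$.

The left sides of \eqref{eq:circle} and \eqref{eq:hand} never exceed $\frac12$. It is therefore enough to check that each right side is at least $\frac12$ whenever the left side is non-zero. Here $a=|t/2|_\T$ and $b=|t/2-\frac14|_\T$.
\begin{itemize}
\item If $\nu(y_0)\ne0$, then $t$ is within $\frac18$ of an odd integer, so $a\ge\frac7{16}$.
\item If $\nu(y_1)\ne0$, then $t$ is within $\frac18$ of an even integer, so $a\le\frac1{16}$.
\item If $y_1\ne F_5(y_0)$, then $t\notin[\frac18,\frac78]+2\Z$, so $b\ge\frac3{16}$.
\item If $y_0\ne F_5(y_1)$, then $t\notin[\frac98,\frac{15}8]+2\Z$, so $b\le\frac5{16}$.
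\end{itemize}
Thus the homotopy stays among solutions. At $t=Q-\frac12$ we have $a_*\ge\frac5{16}$, so $R\ge\frac12$ and the registers are unconstrained. We contract them linearly to a point.
\end{proof}

\subsection{Approximate solutions}

Let $\zeta=\zeta_0/q$, where $\zeta_0>0$ is a small absolute constant. An \emph{approximate solution} is a point of $I^{2h+6}$ satisfying every inequality \eqref{eq:sep} with $\zeta$ in place of $0$. Two approximate solutions are \emph{close} if $|\xi-\xi'|_\infty\le\zeta$.

\begin{lem}\label{lem:cochain}
There is an antisymmetric real function $\phi(\xi,\xi')$ on close pairs with the following properties.
\begin{enumerate}
\item The sum of $\phi$ around a cycle of at most four pairwise close approximate solutions has absolute value at most $10\cdot5^{-Q/4}$.
\item Let $0=\alpha_0\le\dots\le\alpha_M=1$ have increments at most $\zeta$. Let $\xi^0,\dots,\xi^M=\xi^0$ be approximate solutions, with $\xi^i$ close to $\xi^{i+1}$ and to $\Gamma(\alpha_i)$. Then $\sum_i\phi(\xi^i,\xi^{i+1})=1$.
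\end{enumerate}
\end{lem}

\begin{proof}
We first recover a time from an approximate solution. Put $\theta_i=\Theta(g_i)$. By \eqref{eq:gears},
\[
|g_i-E(\theta_i)|_\infty\le\zeta,\qquad|\theta_{i-1}-q\theta_i|_\T\le Cq\zeta=C\zeta_0,
\]
and $\theta_h$ has a unique real lift $\tau_h\in[-2\zeta,\frac12+2\zeta]$. For $i=h,\dots,1$, let $\tau_{i-1}$ be the lift of $\theta_{i-1}$ nearest to $q\tau_i$. The \emph{time} is $t=2\tau_0$. Summing the errors gives
\begin{equation}\label{eq:slow}
|\tau_0-Q\tau_h|\le C\zeta_0Q .
\end{equation}
If $\xi,\xi'$ are close, then $|\theta_i-\theta_i'|_\T\le C_1\zeta$ for all $i$, with $C_1$ absolute. We claim that also $|\tau_i-\tau_i'|\le C_1\zeta$. This is clear for $i=h$. If it holds for $i$, then
\[
|\tau_{i-1}-\tau'_{i-1}|\le qC_1\zeta+2C\zeta_0<\tfrac12,
\]
so this difference equals $|\theta_{i-1}-\theta'_{i-1}|_\T$ and the claim holds for $i-1$. Hence close solutions have $|t-t'|\le C\zeta$.

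Call $\xi$ \emph{early} if $t\le Q/4$. In that case $\tau_h\le\frac18+C\zeta_0$ by \eqref{eq:slow}, so $a_*<\frac14$ and $R=0$. Moreover $(a,b)$ is within $\zeta$ of $E(t/2)$. For early $\xi$ and $j\in\Z$, the inequalities \eqref{eq:circle} and \eqref{eq:hand} therefore give
\begin{align}
|\nu(y_j)|&\le9\zeta&&\text{if }|t-j|\le\tfrac34,\label{eq:active}\\
|\Theta(y_{j+1})-5\Theta(y_j)|_\T&\le C\zeta&&\text{if }t\in[j+\tfrac14,j+\tfrac34].\label{eq:transfer}
\end{align}
The \emph{level} of an early solution is $j=\lfloor t+\frac12\rfloor$. For an integer $L\ge j$, put
\[
\psi^L(\xi)=5^{L-j}\,\Theta(y_j)\in\T,
\]
which is well defined by \eqref{eq:active}.

Consider a family of pairwise close early solutions, and let $L$ be the largest of their levels. A member whose level is not $L$ has level $L-1$ and time within $C\zeta$ of $L-\frac12$, so \eqref{eq:transfer} applies to it. Thus $\psi^L(\xi)$ is within $C\zeta$ of $\Theta(y_L)$ for every member. It follows that the values of $\psi^L$ on the family are within $C\zeta$ of each other.

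For a close pair of early solutions, with $L$ the larger of the two levels, we define
\[
\phi(\xi,\xi')=5^{-L}\bigl[\psi^L(\xi')-\psi^L(\xi)\bigr].
\]
The bracket is $O(\zeta)$, so the value does not change if $L$ is replaced by $L+1$. If one of $\xi,\xi'$ is not early, we put $\phi(\xi,\xi')=0$.

To prove item 1, suppose first that all the solutions in the cycle are early. All terms can then be computed with the same $L$. The sum of the brackets is an integer of size $O(\zeta)$, hence zero. If instead one of the solutions is not early, every early one has level at least $Q/4-1$. Each of the at most four terms is then bounded by $\frac12\cdot5^{1-Q/4}$.

For item 2, note that $\Gamma(\alpha)$ has time $\frac14$. So each $\xi^i$ is early, has level $0$, and satisfies $\psi^0(\xi^i)=\alpha_i+\varepsilon_i$ modulo $1$, with $|\varepsilon_i|\le C\zeta$ and $\varepsilon_M=\varepsilon_0$. Then $\phi(\xi^i,\xi^{i+1})=\alpha_{i+1}-\alpha_i+\varepsilon_{i+1}-\varepsilon_i$, and the sum telescopes to $1$.
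\end{proof}

\subsection{The network}

We encode the system in a $3$-regular multigraph $H$. Each term of each inequality \eqref{eq:sep} gives a \emph{copy node}. The copy nodes of the same unknown are joined in an oriented cycle, of length at least two. Each inequality also gives two adjacent \emph{sum nodes}. The first is joined to the copy nodes of its terms $1$ and $2$, and the second to those of its terms $3$ and $4$.

Put the gear $g_i$ in layer $\min(i,h-i)$ and the registers in layer $0$. Every inequality involves at most two consecutive layers, and each layer has $O(1)$ unknowns. Numbering the nodes layer by layer, we obtain $O(h)$ nodes such that the two ends of every edge have numbers differing by $O(1)$.

We now draw $H$ in $\Z^2$. Node $i$ is placed at $(6i,0)$. Its three edges leave towards the west, the south and the east, and descend along the columns $6i-2$, $6i$ and $6i+2$. An edge between nodes $i<i'$ descends to some depth in $\{2,4,6,\dots\}$, runs horizontally, and climbs to its other end. We choose the depths greedily, so that edges whose intervals $[i,i']$ meet have different depths. The depths are then bounded, and each route has length $O(1)$. Away from the nodes, two routes can only meet at a transversal crossing.

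Let $V$ be the set of lattice points on the routes. The routes are unions of segments joining neighbouring points of $2\Z^2$, so two sites are neighbours exactly when they are consecutive on a route. We have $|V|\le k_1h$ for an absolute integer $k_1$, and this is the constant of Proposition \ref{prop:gear}. Each site is a node, a crossing, or an ordinary point of one route.

Any three ports of a vector $(p,s)\in\R^3$ can be prescribed freely, and they determine the vector linearly. At a site with at most three neighbours we fix three directions, including those of the neighbours, and set the unused one among them, if any, to $0$. The \emph{ideal states} of a site are the vectors with the following ports.
\begin{itemize}
\item At an ordinary site, the two ports along the route are $\sigma$ and $-\sigma$, with $|\sigma|\le9$.
\item At a crossing, the same holds for each of the two routes. These are the vectors with $s=0$ and $|p|_\infty\le9$.
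\item At a sum node, the three ports lie in $[-9,9]$ and add up to $0$.
\item At the copy node of a term $f(\xi_j)$, the ports towards the next copy, the previous copy and the sum node are $\sigma$, $-\sigma$ and $f(\sigma)$, with $\sigma\in I$.
\end{itemize}
All ideal states lie in $[-18,18]^3$. Let $\mu=c/q^2$, with $c$ small compared with $\zeta_0$. We define $A_v$ as the set of points of $\mu\Z^3$ within sup-distance $2\mu$ of an ideal state of $v$. The ports of such a point are within $4\mu$ of those of the ideal state.

Given a vertex $\mathbf x$ of $\Conf$, the \emph{value} of a copy node is its port towards the next copy, projected onto $I$. We fix one copy node for each unknown, and let $\xi(\mathbf x)$ be the vector of their values.

\begin{lem}\label{lem:sound}
For every vertex $\mathbf x$ of $\Conf$, the vector $\xi(\mathbf x)$ is an approximate solution. If $\mathbf x,\mathbf x'$ belong to a common cell, then $\xi(\mathbf x)$ and $\xi(\mathbf x')$ are close.
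\end{lem}

\begin{proof}
Add the compatibility inequalities along a route. The two ports at each intermediate site cancel up to $O(\mu)$, so the ports at the two ends have sum at most $C\mu$.

In particular, the value of a copy node is at most that of the next one plus $C\mu$. Going around the cycle, all copies of an unknown agree up to $C\mu$. Next add the bounds for the five routes at the two sum nodes of an inequality. The ports of the sum nodes cancel up to $O(\mu)$. As the $f_i$ are $q$-Lipschitz, $\xi(\mathbf x)$ satisfies \eqref{eq:sep} with error at most $Cq\mu\le\zeta$.

Now let $\mathbf x,\mathbf x'$ lie in a common cell, and fix an unknown. Replace the state of its distinguished copy node in $\mathbf x$ by the state in $\mathbf x'$. The result is again a vertex of $\Conf$, and the state of the next copy node has not changed. Both values of the distinguished node are thus within $C\mu$ of the value of that next node, and they differ by at most $2C\mu\le\zeta$.
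\end{proof}

\begin{lem}\label{lem:complete}
For every exact solution $\xi$ there are ideal states $x_v^*(\xi)$, which are $Cq$-Lipschitz in $\xi$, such that the sets
\[
\sigma_v(\xi)=\{x\in\mu\Z^3:|x-x^*_v(\xi)|_\infty\le2\mu\}
\]
form a cell $\sigma(\xi)$ of $\Conf$. For every vertex $\mathbf x$ of this cell, $|\xi(\mathbf x)-\xi|_\infty\le4\mu$.
\end{lem}

\begin{proof}
Say that an oriented route carries $\sigma$ if each of its intermediate sites has forward port $\sigma$ and backward port $-\sigma$. Every copy node of $\xi_j$ takes the ideal state with $\sigma=\xi_j$, and the routes of its cycle carry $\xi_j$.

For an inequality, write $f_1,\dots,f_4$ for the values of its terms. The route from the $i$-th copy node to its sum node carries $f_i$. The route from the first sum node to the second carries $f_1+f_2$. The first sum node has ports $-f_1$, $-f_2$ and $f_1+f_2$. The second has ports $-(f_1+f_2)$, $-f_3$ and $f_1+f_2+f_3$, the last of these facing the route of term $4$.

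Facing ports then add up to $0$ everywhere, except at this last contact, where they add up to $f_1+f_2+f_3+f_4\le0$. Passing from $x_v^*(\xi)$ to a point of $\sigma_v(\xi)$ changes each port by at most $4\mu$. This gives both compatibility and the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gear}]
On an oriented edge of $\Conf$, put $\varphi(\mathbf x,\mathbf x')=\phi(\xi(\mathbf x),\xi(\mathbf x'))$. This is well defined by Lemma \ref{lem:sound}. There are at most $k$ sites, each with at most $Cq^6$ states, so $\Conf$ has at most $q^{Ck}$ cells of dimension $2$. Item 1 of Lemma \ref{lem:cochain} gives
\[
\|\delta\varphi\|\le q^{Ck}5^{-Q/4}.
\]

It remains to construct $z$. For an exact solution $\xi$, let $\Psi(\xi)\in\prod_vS_v$ be the point whose component at $v$ has barycentric coordinates proportional to $(\mu-|x-x_v^*(\xi)|_\infty)_+$, $x\in A_v$. These weights are not all zero, and $\Psi(\xi)\in\sigma(\xi)$. So $\Psi$ is a continuous map from the set of solutions to $\Conf$. By Lemma \ref{lem:loop}, the loop $\Psi\circ\Gamma$ is contractible in $\Conf$.

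Take $M=\lceil Cq/\mu\rceil$ and $\alpha_i=i/M$, so that each $x_v^*(\Gamma(\alpha))$ moves by at most $\mu$ on each interval $[\alpha_i,\alpha_{i+1}]$. Let $\mathbf x^i$ be obtained by rounding the ideal states of $\Gamma(\alpha_i)$ to nearest points of $\mu\Z^3$, with $\mathbf x^M=\mathbf x^0$. The cell $\sigma(\Gamma(\alpha_i))$ contains $\mathbf x^i$, $\mathbf x^{i+1}$ and the arc $\Psi(\Gamma([\alpha_i,\alpha_{i+1}]))$. Inside this cell, join $\mathbf x^i$ to $\mathbf x^{i+1}$ by at most $k$ edges, changing one site at a time.

Cells are convex, so the resulting edge loop is homotopic to $\Psi\circ\Gamma$ by a straight-line homotopy. The $1$-chain $z$ that it defines is therefore a boundary, and $\|z\|\le Mk\le q^{Ck}$. By Lemma \ref{lem:complete}, the vertices on the $i$-th piece of the loop give approximate solutions close to $\Gamma(\alpha_i)$. Item 2 of Lemma \ref{lem:cochain} then gives $\langle\varphi,z\rangle=1$.

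Thus $(z,\varphi)$ is a witness of size at most $q^{Ck}5^{-Q/4}$. To have exactly $k$ sites, we add isolated sites $(2,2),(4,2),\dots$, each with a single state. This does not change $\Conf$.
\end{proof}

\section{Outlook}

\subsection{Small degrees and the plane}

The degree $k_0$ is at least the number of sites needed for two gears and two registers. It is large, and we have not tried to reduce it. Our results say nothing about $k=1$ or $k=2$, and it would be interesting to find the first degree at which the gap of a random cloud stops being polynomial.

The case $D=2$ is also left open. The construction of Section \ref{sec:real} would then only produce networks whose sites lie on a line, with no crossings. Planar Vietoris--Rips complexes are known to be more constrained; for instance, their fundamental groups are free \cite{CSEG}.

\subsection{Denser clouds and the number of small eigenvalues}

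The constant $2^D$ in \eqref{eq:range} is the point at which empty balls of radius $r/2$ disappear. We do not claim that it is the threshold for superpolynomially small eigenvalues, and our lower bound only covers constant mean degree.

Theorem \ref{thm:random} shows that counting the eigenvalues of $\Delta_k$ below an inverse polynomial threshold overestimates the Betti number by at least $n^c$, for every large fixed $k$. It does not rule out approximating the normalized Betti number in this way. That question depends on the density of the spectrum near zero, which we have not determined.

\section{Appendix}

We collect two facts of linear algebra.

\begin{lem}\label{lem:witness}
Let $(z_i,\varphi_i)$, $1\le i\le N$, be witnesses of degree $k$ and size at most $\eta$ in a simplicial complex. Suppose that the vertex sets carrying $z_i$, $\varphi_i$ and $\delta\varphi_i$ are disjoint for different $i$. Then $\Delta_k$ has at least $N$ eigenvalues in $(0,\eta^2]$.
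\end{lem}

\begin{proof}
Rescale so that $\|z_i\|=1$ and $\|\delta\varphi_i\|\le\eta$. Let $\Pi$ be the orthogonal projection onto $\im\partial_{k+1}=(\ker\delta)^\perp$. This space is invariant under $\Delta_k$, and on it $\Delta_k$ equals $\delta^*\delta$ and is positive definite. For $\alpha\in\R^N$, put $z=\sum_i\alpha_iz_i$ and $\varphi=\sum_i\alpha_i\varphi_i$. Then
\[
|\alpha|^2=\langle\varphi,z\rangle=\langle\Pi\varphi,z\rangle\le\|\Pi\varphi\|\,|\alpha|,
\qquad
\|\delta\Pi\varphi\|=\|\delta\varphi\|\le\eta|\alpha|\le\eta\|\Pi\varphi\| .
\]
So the vectors $\Pi\varphi$ form an $N$-dimensional subspace of $\im\partial_{k+1}$ on which the Rayleigh quotient is at most $\eta^2$. The min-max principle concludes the proof.
\end{proof}

The second fact is a standard integrality bound; compare the lower bound in \cite{BMN}.

\begin{lem}\label{lem:integer}
If $K$ has at most $m$ vertices, $m\ge2$, and $N$ simplices of dimension $k\ge1$, then $\lambda_k(K)\ge m^{-2N}$.
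\end{lem}

\begin{proof}
The matrix $\Delta_k$ is positive semidefinite with integer entries. Each row has a diagonal entry at most $m$ and at most $m^2/4$ other non-zero entries, all equal to $\pm1$. So all eigenvalues are at most $m^2$. The product of the non-zero eigenvalues is, up to sign, a non-zero coefficient of the characteristic polynomial, and is therefore at least $1$.
\end{proof}

\end{document}
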